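\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[author-year]{amsrefs}

\title{Optional Stopping, and the Darling--Erd\H{o}s Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{The Darling--Erd\H{o}s theorem, exponential martingales,
boundary crossing}
\subjclass[2020]{60F15, 60G70, 60G40}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{DE}{The Darling--Erd\H{o}s Conjecture}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\1}{\mathbf{1}}

\begin{document}
\begin{abstract}
Khoshnevisan and Levin settled the almost-sure conjectures of Darling
and Erd\H{o}s on the maximum of normalized partial sums. We give a short
proof of their theorem under the same moment condition. It rests on one
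application of optional stopping to the truncated random walk, and needs
no Brownian motion, strong approximation, or integral test.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

Consider i.i.d.\ random variables $\xi_1,\xi_2,\ldots$ of mean zero and
variance one, together with the running maximum of their normalized sums,
\begin{equation}
	U_n:=\max_{1\le k\le n}\frac{\xi_1+\cdots+\xi_k}{k^{1/2}}
	\qquad(n\ge1).
\end{equation}
We put $\log x:=\ln(x\vee e)$, write $\log_k$ for the $k$-fold iterate of
$\log$, and set
\begin{equation}\begin{gathered}
	a(n):=(2\log_2n)^{1/2},\qquad b(n):=2\log_2n+\tfrac12\log_3n,\\
	D_n:=a(n)U_n-b(n).
\end{gathered}\end{equation}
The law of the iterated logarithm \cite{HW} gives
$\limsup_nU_n/a(n)=1$ a.s. \ocite{DE} found the typical fluctuations of
$U_n$: If $\xi_1$ has a finite third moment, then
\begin{equation}\label{eq:DE}
	\lim_{n\to\infty}\P\{D_n\le x\}
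	=\exp\left(-(4\pi)^{-1/2}e^{-x}\right)\qquad(x\in\mathbf{R}).
\end{equation}
After intermediate results of \ocite{oodaira} and \ocite{shorack}, it was
shown by \ocite{einmahl89} that $\E[\xi_1^2\log_2|\xi_1|]<\infty$ is
enough for \eqref{eq:DE}.

Darling and Erd\H{o}s also asked about the almost-sure fluctuations of
$D_n$, as measured by
\begin{equation}
	c_1:=\limsup_{n\to\infty}\frac{D_n}{\log_4n}
	\qquad\text{and}\qquad
	c_2:=-\liminf_{n\to\infty}\frac{D_n}{\log_4n}.
\end{equation}

\begin{DE}
	Both $c_1$ and $c_2$ are a.s.\ positive and finite.
\end{DE}

The answer is due to \ocite{KL}*{Theorem 1.2}. The purpose of this note
is to give an elementary proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
	Suppose that
	\begin{equation}\label{eq:moment}
		\E[\xi_1]=0,\qquad\E[\xi_1^2]=1,\qquad
		\E\left[\xi_1^2\log_2|\xi_1|\right]<\infty.
	\end{equation}
	Then $c_1=\infty$ and $c_2=1$ almost surely. More precisely, almost
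	surely,
	\begin{gather}
		\limsup_{n\to\infty}\frac{D_n-\log_3n}{\log_4n}=1,
		\label{eq:upper}\\
		-\infty<\liminf_{n\to\infty}\left(D_n+\log_4n\right)<\infty.
		\label{eq:lower}
	\end{gather}
\end{theorem}

Formula \eqref{eq:upper} is also recorded by Khoshnevisan and Levin, and
the Gaussian analogue of \eqref{eq:lower} is contained in their integral
test. Our contribution is the proof.

Their argument passes through the Ornstein--Uhlenbeck (OU) process. They
couple its maximum to that of an i.i.d.\ sequence, by means of moderate
deviations for inverse local time. The law of that sequence comes from
excursion theory \cite{KLS}, and its lower envelope from an adaptation of
a series test in \ocite{galambos}. They return to the random walk by the
strong approximation theorem of \ocite{einmahl87} and the integral test of
\ocite{feller}, whose proof was completed by \ocite{einmahl89}. The
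latter test also supplies $c_1=\infty$. A later theorem of \ocite{MM} on
regenerative processes offers another route to the OU statement. It too
relies on strong laws for i.i.d.\ maxima, and it does not address the
passage to random walks. We know of no earlier proof that avoids this
passage.

Here we stay with the random walk. Section \ref{sec:trunc} shows that
under \eqref{eq:moment} a truncated walk has a Gaussian moment generating
function, up to a bounded factor, on the range that matters. Section
\ref{sec:cross} turns this into a two-sided estimate for the chance of
crossing a square-root boundary. Section \ref{sec:proof} concludes as one
does for long runs in coin tossing. The saving comes from the fact that
a bounded factor in the crossing probability moves $D_n$ by only $O(1)$,
so that no exact asymptotics are needed.

Averaging exponential martingales over their parameter is the method of
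mixtures of \ocite{RS}; see also \ocite{lai}. Its use for square-root
boundaries is familiar in sequential analysis \cite{LS}, and
\ocite{bal} obtains lower bounds for crossing probabilities by stopping a
mixture. Closest to Section \ref{sec:cross} is the work of
\ocite{SMT}*{Section 4}. They average uniformly over a geometric
progression of parameters, and stop each martingale at a time that
depends on its parameter. We use a continuous form of the same device.
Their result is the upper-envelope integral test, for martingales whose
increments are, on our scale, $O(n^{1/2}(\log_2n)^{-3/2})$.

We take for granted the strong law of large numbers, optional stopping at
bounded times, the first Borel--Cantelli lemma, and \emph{L\'evy's lemma}
\cite{williams}*{Theorem 12.15}. The last states that if
$\{\mathscr{G}_i\}$ is a filtration and $B_i\in\mathscr{G}_i$, then almost
surely, infinitely many $B_i$ occur if and only if
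$\sum_i\P(B_i\mid\mathscr{G}_{i-1})=\infty$.

From now on \eqref{eq:moment} is in force. We write $f\asymp g$ when
$f/g$ lies between two positive constants. In Sections \ref{sec:trunc}
and \ref{sec:cross}, all constants, and the meaning of ``large,'' depend
only on the law of $\xi_1$.

\section{A Truncation for Random Walks}\label{sec:trunc}

Let $\F_n:=\sigma(\xi_1,\ldots,\xi_n)$, and define
\begin{equation}
	\gamma_k:=\left(\frac{k}{\log_2k}\right)^{1/2},\qquad
	\eta_k:=\xi_k\1_{\{|\xi_k|\le\gamma_k\}},\qquad
	S_n:=\eta_1+\cdots+\eta_n.
\end{equation}

\begin{lemma}\label{lem:trunc}
	Almost surely, $\eta_k=\xi_k$ for all but finitely many $k$.
	Moreover, uniformly for large $n$ and $|\lambda|\le6/\gamma_n$,
	\begin{equation}\label{eq:mgf}
		\E\left[e^{\lambda S_n}\right]\asymp e^{n\lambda^2/2}.
	\end{equation}
\end{lemma}

\begin{proof}
	The function $x^{-1/2}\log_2x$ decreases on $(0\,,\infty)$. Hence
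	$k^{-1/4}\gamma_k$ increases, and
	$k^{1/4}\le\gamma_k\le k^{1/2}$. Let $H(x):=x^2\log_2x$. Then
	$H(x)/x^2$ is non-decreasing, $H(x)/x^3$ is decreasing, and
	$H(\gamma_k)\asymp k$. Since $\E[H(|\xi_1|)]<\infty$,
	\begin{equation}
		\sum_{k\ge1}\P\{\eta_k\ne\xi_k\}
		=\sum_{k\ge1}\P\{H(|\xi_1|)>H(\gamma_k)\}<\infty.
	\end{equation}
	This proves the first assertion.

	For $k\le n$, put $s:=\lambda\gamma_k\in[-6\,,6]$ and
	$z:=\xi_k/\gamma_k$. There is an absolute constant $C$ such that
	\begin{equation}
		\left|e^{\lambda\eta_k}-1-sz-\tfrac12s^2z^2\right|
		\le C|s|\min\left(z^2,|z|^3\right)
		\le C|s|\,\frac{H(|\xi_k|)}{H(\gamma_k)}.
	\end{equation}
	The first inequality is Taylor's formula when $|z|\le1$, and holds
	when $|z|>1$ because then $\eta_k=0$. The second follows from the two
	monotonicity properties of $H$. Since $sz=\lambda\xi_k$, taking
	expectations gives
	\begin{equation}
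		\E\left[e^{\lambda\eta_k}\right]
		=1+\tfrac12\lambda^2+O\left(|\lambda|\gamma_k/k\right).
	\end{equation}
	Here $\gamma_k/k\le1$, and $\lambda$ is small when $n$ is large. So we
	may take logarithms and sum over $k$, to obtain
	\begin{equation}
		\ln\E\left[e^{\lambda S_n}\right]=\frac{n\lambda^2}{2}
		+O\left(n\lambda^4+|\lambda|\sum_{k=1}^n\frac{\gamma_k}{k}\right).
	\end{equation}
	The error is bounded, because $n\lambda^4\le6^4$ and
	$\sum_{k\le n}\gamma_k/k\le
	n^{-1/4}\gamma_n\sum_{k\le n}k^{-3/4}\le4\gamma_n$.
\end{proof}

\section{A Crossing Estimate for Random Walks}\label{sec:cross}

To a positive integer $j$ we attach a height and a unit of logarithmic
time,
\begin{equation}
	u=u_j:=(2j)^{1/2}\qquad\text{and}\qquad
	R_j:=j^{-1/2}e^j\asymp u^{-1}e^{u^2/2}.
\end{equation}
An interval $(m\,,n]$ with positive integer endpoints is a
\emph{$j$-block of size $\delta$} if
\begin{equation}\label{eq:block}
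	\log_2m\ge j/2,\qquad \ln(n/m)=\delta R_j,\qquad j^{-2}\le\delta\le2.
\end{equation}
The block is \emph{good} if $|S_m|\le\frac12um^{1/2}$. It is
\emph{crossed} if $S_k\ge uk^{1/2}$ for some $k\in(m\,,n]$.

\begin{theorem}\label{thm:cross}
	There is a constant $K\ge1$ with the following property. For all large
	$j$, every $j$-block $(m\,,n]$ of size $\delta$ is good with
	probability at least $1-Ke^{-j/4}$, and on the event that it is good,
	\begin{equation}\label{eq:cross}
		K^{-1}\delta\le
		\P\left\{(m\,,n]\text{ is crossed}\mid\F_m\right\}\le K\delta.
	\end{equation}
\end{theorem}

The proof uses three bounds on the integral
\begin{equation}
	J(x\,,\rho):=\int_{3u\rho^{-1/2}}^{3u}e^{xy-y^2/2}\,\frac{dy}{y}
	\qquad(\rho\ge1).
\end{equation}

\begin{lemma}\label{lem:J}
	There is a constant $c>0$ such that, uniformly for large $j$:
	\begin{enumerate}
	\item[(i)] $J(x\,,\rho)\asymp\ln\rho$ if $|x|\le u/2$ and
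		$\ln\rho\ge e^{j/2}$;
	\item[(ii)] $J(u\,,\rho)=O(\ln\rho+R_j)$ if $\rho\ge1$;
	\item[(iii)] $J(u\,,\rho)\ge cR_j$ if $\rho\ge9$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	The measure $dy/y$ gives mass $\frac12\ln\rho$ to the range of
	integration, and mass at most $\ln(3u^2)$ to the part above $1/u$.
	Below $1/u$ we have $e^{xy-y^2/2}\asymp1$ whenever $|x|\le u$.

	In case (i), the part above $1/u$ contributes at most
	$e^{j/4}\ln(3u^2)=o(\ln\rho)$, since $xy-y^2/2\le x^2/2\le j/4$.
	This proves (i).

	For $x=u$ the exponential equals $e^je^{-(y-u)^2/2}$. Thus
	$[1/u\,,u/2]$ contributes at most $e^{3j/4}\ln(3u^2)$, and
	$[u/2\,,3u]$ at most $2(2\pi)^{1/2}e^j/u$. This proves (ii). If
	$\rho\ge9$, then the range contains $[u\,,u+1]$, which contributes at
	least $e^{j-1/2}/(u+1)$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cross}]
	For each real $\lambda$, the process
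	$Z_k(\lambda):=e^{\lambda S_k}/\E[e^{\lambda S_k}]$ is a positive
	martingale. If $k\ge m$ and $|\lambda|k^{1/2}\le3u$, then
	\eqref{eq:block} and Lemma \ref{lem:trunc} give
	\begin{equation}\label{eq:Z}
		|\lambda|\gamma_k\le\frac{3u}{(j/2)^{1/2}}=6
		\qquad\text{and}\qquad
		Z_k(\lambda)\asymp e^{\lambda S_k-k\lambda^2/2}.
	\end{equation}
	Markov's inequality for $Z_m(\lambda)$, with
	$\lambda=\pm\frac12um^{-1/2}$, shows that the block fails to be good
	with probability $O(e^{-u^2/8})=O(e^{-j/4})$.

	Now fix values of $\xi_1,\ldots,\xi_m$ for which the block is good, and
	let $\P_m$ and $\E_m$ refer to the remaining variables. Define
	\begin{equation}
		\tau:=\inf\left\{k>m:\ S_k\ge uk^{1/2}\right\}.
	\end{equation}
	The block is crossed exactly when $\tau\le n$. Because it is good,
	$S_k<uk^{1/2}$ whenever $m\le k<\tau$.

	Let $0<\lambda\le3um^{-1/2}$ and
	$\kappa:=\lfloor(3u/\lambda)^2\rfloor$. Then $\kappa\ge m$, and
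	$y:=\lambda\kappa^{1/2}$ lies in $[5u/2\,,3u]$. On $\{\tau>\kappa\}$ we
	have
	$\lambda S_\kappa-\kappa\lambda^2/2\le uy-y^2/2\le-5u^2/8$, and so
	$Z_\kappa(\lambda)=O(e^{-j})$. Optional stopping at $\tau\wedge\kappa$
	therefore yields
	\begin{equation}\label{eq:stop}
		Z_m(\lambda)=
		\E_m\left[Z_\tau(\lambda)\,;\,\lambda\tau^{1/2}\le3u\right]
		+O(e^{-j}).
	\end{equation}
	The overshoot $S_\tau-u\tau^{1/2}$ lies in $[0\,,\gamma_\tau]$. Hence,
	by both parts of \eqref{eq:Z},
	\begin{equation}\label{eq:Ztau}
		Z_\tau(\lambda)\asymp
		\exp\left(u\lambda\tau^{1/2}-\tfrac12\lambda^2\tau\right)
		\qquad\text{on }\left\{\lambda\tau^{1/2}\le3u\right\}.
	\end{equation}

	Let $t$ be either $n$ or $9n$. Then $\ln(t/m)\asymp\delta R_j$ and
	$\ln(t/m)\ge e^{j/2}$. Integrate \eqref{eq:stop} against
	$d\lambda/\lambda$ over $[3ut^{-1/2},3um^{-1/2}]$. By \eqref{eq:Z} and
	Lemma \ref{lem:J}(i), the left-hand side contributes a quantity of
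	order $J(S_m/m^{1/2},t/m)\asymp\delta R_j$. The error term contributes
	$O(e^{-j}\delta R_j)$, which is negligible in comparison. In the
	remaining term we use Tonelli's theorem, \eqref{eq:Ztau}, and the
	substitution $y=\lambda\tau^{1/2}$. The outcome is
	\begin{equation}\label{eq:key}
		\E_m\left[J(u\,,t/\tau)\,;\,\tau\le t\right]\asymp\delta R_j.
	\end{equation}

	Take $t=n$. Since $\ln(n/\tau)\le2R_j$, Lemma \ref{lem:J}(ii) bounds the
	left-hand side of \eqref{eq:key} by a constant times
	$R_j\P_m\{\tau\le n\}$. This is the lower bound in \eqref{eq:cross}.
	Take $t=9n$. By Lemma \ref{lem:J}(iii), the left-hand side is at least
	$cR_j\P_m\{\tau\le n\}$. This is the upper bound.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Define
\begin{equation}
	W_n:=\max_{1\le k\le n}\frac{(S_k^+)^2}{2k},\qquad
	n_j(x):=\left\lfloor e^{xR_j}\right\rfloor,\qquad
	A_j(x):=\left\{W_{n_j(x)}\ge j\right\}.
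\end{equation}
Thus $A_j(x)$ is the event that $S_k/k^{1/2}$ reaches $u_j$ within $x$
units of logarithmic time. It increases with $x$. Uniformly for
$j^{-2}\le x\le j$,
\begin{equation}\label{eq:scale}
	\log_2n_j(x)=j-\tfrac12\ln j+\ln x+o(1)\qquad(j\to\infty).
\end{equation}

\begin{proposition}\label{pr:four}
	There are constants $\alpha,\beta>0$ such that for every $\theta>1$,
	almost surely:
	\begin{enumerate}
	\item[(a)] $A_j(j^{-1}(\ln j)^{-1})$ occurs for infinitely many $j$;
	\item[(b)] $A_j(j^{-1}(\ln j)^{-\theta})$ fails for all large $j$;
	\item[(c)] $A_j(\beta\ln j)$ occurs for all large $j$;
	\item[(d)] $A_j(\alpha\ln j)$ fails for infinitely many $j$.
	\end{enumerate}
\end{proposition}

\begin{proof}
	For each large $j$ we shall use $O(\ln j)$ deterministic $j$-blocks.
	The requirement $\log_2m\ge j/2$ holds for all of them by
	\eqref{eq:scale}. Since $\sum_je^{-j/4}\ln j<\infty$, Theorem
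	\ref{thm:cross} shows that almost surely all but finitely many of
	these blocks are good.

	\emph{Parts} (a) \emph{and} (b). Let $\theta\ge1$,
	$x_j:=j^{-1}(\ln j)^{-\theta}$, and $N_j:=n_j(x_j)$. Then
	$(N_{j-1}\,,N_j]$ is a $j$-block of size $(1-e^{-1}+o(1))x_j$. By
	\eqref{eq:cross} and L\'evy's lemma, almost surely, infinitely many of
	these blocks are crossed if and only if $\sum_jx_j=\infty$. The case
	$\theta=1$ gives (a). If $\theta>1$, then no block is crossed beyond
	some random index $i$. Consequently $W_{N_j}<j$ as soon as
	$j>\max(i\,,W_{N_i})$, and this is (b).

	\emph{Part} (c). Let $r:=\lceil4K\ln j\rceil$. The points
	$n_j(1),n_j(2),\ldots,n_j(r+1)$ delimit $r$ consecutive $j$-blocks of
	size $1+o(1)$. Given the past at its left endpoint, each is both good
	and uncrossed with probability at most $1-(2K)^{-1}$. So the
	probability that all $r$ are good and uncrossed is at most
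	$e^{-r/(2K)}\le j^{-2}$, which is summable. As all are eventually good,
	one of them is crossed for every large $j$. This proves (c) with
	$\beta:=5K$.

	\emph{Part} (d). Let $\e:=(4K)^{-1}$ and
	$r:=\lfloor\frac12\ln j\rfloor$, and define $N_j$ as above with
	$\theta=2$. The points $N_j,n_j(\e),n_j(2\e),\ldots,n_j(r\e)$ delimit
	$r$ consecutive $j$-blocks of size $\e+o(1)$. Given the past at its
	left endpoint, each is both good and crossed with probability at most
	$1/2$. Let $B_j$ be the event that none of them is both good and
	crossed. Then
	\begin{equation}
		\P\left(B_j\mid\F_{N_j}\right)\ge2^{-r}\ge j^{-1/2}.
	\end{equation}
	By \eqref{eq:scale}, $\log_2$ of each endpoint of these blocks is
	$j+O(\ln j)$. Hence $B_{i^2}\in\mathscr{G}_i:=\F_{N_{(i+1)^2}}$ for
	large $i$, while $\P(B_{i^2}\mid\mathscr{G}_{i-1})\ge1/i$. By L\'evy's
	lemma, infinitely many $B_j$ occur. For every large such $j$, all $r$
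	blocks are good, and so none is crossed. Also $W_{N_j}<j$, by (b).
	Therefore $A_j(r\e)$ fails. This proves (d) with $\alpha:=\e/3$.
\end{proof}

It remains to change variables and to remove the truncation.

\begin{proof}[Proof of Theorem \ref{thm:main}]
	Put $\phi(n):=\log_2n+\frac12\log_3n$. Let $x_j$ be the argument of
	$A_j$ in any one part of Proposition \ref{pr:four}, and let
	$t_j:=n_j(x_j)$. Since $x_{j+1}/x_j\to1$, it follows from
	\eqref{eq:scale} that $t_j$ eventually increases to infinity, and that
	uniformly for $t_{j-1}\le n\le t_{j+1}$,
	\begin{equation}\begin{gathered}
		\phi(n)=j+\ln x_j+O(1),\\
		\log_3n=\ln j+o(1),\qquad\log_4n=\ln\ln j+o(1).
	\end{gathered}\end{equation}
	Recall that $W_n$ is non-decreasing. Apply (a) and (d) at $n=t_j$, (b)
	for $t_{j-1}\le n\le t_j$, and (c) for $t_j\le n\le t_{j+1}$. We find
	that for each $\theta>1$, almost surely,
	\begin{equation}\label{eq:four}\begin{aligned}
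		W_n-\phi(n)&\ge\log_3n+\log_4n-O(1)&&\text{infinitely often},\\
		W_n-\phi(n)&\le\log_3n+\theta\log_4n+O(1)&&\text{eventually},\\
		W_n-\phi(n)&\ge-\log_4n-O(1)&&\text{eventually},\\
		W_n-\phi(n)&\le-\log_4n+O(1)&&\text{infinitely often}.
	\end{aligned}\end{equation}

	In what follows the implied constants may be random. Let
	$T_k:=\xi_1+\cdots+\xi_k$. Almost surely, $T_k-S_k$ is bounded by
	Lemma \ref{lem:trunc}, and $T_k/k\to0$ by the strong law. Hence
	\begin{equation}
		\sup_{n\ge1}\left|\tfrac12(U_n^+)^2-W_n\right|
		\le\sup_{k\ge1}\frac{|T_k-S_k|\,(|T_k|+|S_k|)}{2k}<\infty.
	\end{equation}
	By the two middle lines of \eqref{eq:four}, $U_n$ is therefore
	eventually positive, and $U_n^2=a(n)^2+O(\log_3n)$. In particular,
	$U_n-a(n)\to0$. Completing the square,
	\begin{equation}
		D_n=\tfrac12U_n^2-\phi(n)-\tfrac12\left(U_n-a(n)\right)^2
		=W_n-\phi(n)+O(1).
	\end{equation}
	Now the first two lines of \eqref{eq:four} give \eqref{eq:upper}, on
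	letting $\theta\downarrow1$ along a sequence. The last two give
	\eqref{eq:lower}. Finally, \eqref{eq:upper} implies $c_1=\infty$
	because $\log_3n/\log_4n\to\infty$, and \eqref{eq:lower} implies
	$c_2=1$.
\end{proof}

\section{Epilogue}

\subsection{The Role of the Moment Condition}
The last condition in \eqref{eq:moment} was used only in Lemma
\ref{lem:trunc}. A crossing at time $k$ is detected by parameters
$\lambda$ of order $(\log_2k/k)^{1/2}=1/\gamma_k$, and that condition
allows us to truncate at the reciprocal level $\gamma_k$. This one choice
controls the moment generating function in \eqref{eq:mgf} as well as the
overshoot in \eqref{eq:Ztau}.

\subsection{Finer Results}
Theorem \ref{thm:cross} determines crossing probabilities only up to a
bounded factor. That is enough for all of Theorem \ref{thm:main}, but it
does not identify the lower limit in \eqref{eq:lower}. Nor does it
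recover the coupling of \ocite{KL}, or their integral tests for OU
processes and lacunary series, which are sensitive to perturbations of
size $o(1)$.

\end{document}
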